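# A short proof of the mean-field limit for Ginzburg–Landau vortices with pinning and forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the mean-field limit theorem of Duerinckx and Serfaty for the dissipative Ginzburg–Landau equation with pinning and forcing, in all of its regimes. The vortex analysis is replaced by one static inequality, obtained by averaging degrees over all circles and applying Plancherel's theorem. No ball construction is used, and no result of vortex theory is quoted. We also deduce their two companion theorems, on the nondilute and conservative regimes.

## 1. Introduction

### 1.1. The theorems

Write $L=|\log\varepsilon|$, $\langle z,z'\rangle=\operatorname{Re}(z\bar z')$ and $\mathbb JY=Y^\perp=(-Y_2,Y_1)$. We usually omit the subscript $\varepsilon$, which is always small. Constants in $\lesssim$ do not depend on $\varepsilon$. Let $N=N_\varepsilon\to\infty$, $\lambda=\lambda_\varepsilon>0$, $\alpha\ge0$ and $\alpha^2+\beta^2=1$. On $\mathbb R^2$ consider

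$$\lambda(\alpha+i\beta L)\partial_tu=\Delta u+\frac a{\varepsilon^2}(1-|u|^2)u+\nabla h\cdot\nabla u+iLF^\perp\cdot\nabla u+fu,\qquad u(0)=u^\circ.\tag{1.1}$$

Here $1\lesssim a=e^h\le1$, $F=\lambda\hat F$ and $f=\Delta\sqrt a/\sqrt a-\frac14L^2|F|^2$. Hatted data do not depend on $\varepsilon$. The current and the vorticity are

$$j=\langle\nabla u,iu\rangle,\qquad\mu=\operatorname{curl}j=2\langle i\partial_1u,\partial_2u\rangle.$$

Fix a cutoff $\chi_0\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ on the unit ball. The initial excess relative to a field $v_\varepsilon^\circ$ is

$$\mathcal D^\circ=\sup_{R\ge1,\ z}\Big(\int\chi_0\big(\tfrac{x-z}R\big)\frac a2\Big(|\nabla u^\circ-iNv^\circ_\varepsilon u^\circ|^2+\frac a{2\varepsilon^2}(1-|u^\circ|^2)^2-L\mu^\circ\Big)\Big)_+.$$

**Assumption (A).** We have $\alpha>0$, and $u\in L^\infty_{\rm loc}(\mathbb R_+;H^1_{\rm uloc})$ solves (1.1) with $u^\circ\in H^1_{\rm uloc}$. For some $s>0$:

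- $\hat h\in W^{s+3,\infty}$ and $\hat F\in W^{s+2,\infty}$.
- The fields $v_\varepsilon^\circ,v^\circ$ are bounded in $W^{s+2,\infty}$, and their curls are probability densities.
- These curls and $\operatorname{div}(av_\varepsilon^\circ)$ are bounded in $H^{s+1}$.
- $v_\varepsilon^\circ\to v^\circ$ in $L^2_{\rm uloc}$, and $\mathcal D^\circ\ll N^2$.

**Theorem 1 (main theorem).** Assume (A), $h=\lambda\hat h$, and

$$\frac N{\lambda L}\to\kappa\in[0,\infty),\qquad\log\Lambda\ll N,\quad\text{where }\Lambda:=(\lambda+|\beta|)L.\tag{1.2}$$

Assume also one of the following:

- **(I)** $\lambda\to0$ and $\operatorname{div}(av_\varepsilon^\circ)=\operatorname{div}v^\circ=0$;
- **(C)** $\lambda=1$ and $v_\varepsilon^\circ=v^\circ$.

Let $v$ be the smooth solution on $[0,T_*)$ of

$$\partial_tv=\nabla p+(\alpha-\beta\mathbb J)(\nabla^\perp\hat h-\hat F^\perp-2\kappa v)\operatorname{curl}v,\qquad v(0)=v^\circ,\tag{1.3}$$

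with $\operatorname{div}v=0$ in case (I) and $p=(\alpha a)^{-1}\operatorname{div}(av)$ in case (C). Then

$$j/N\to v\quad\text{in }L^\infty_{\rm loc}([0,T_*);L^1_{\rm uloc}).$$

Here $T_*=\infty$, except possibly in case (C) with $\kappa\beta\ne0$.

This contains all four parts of [DS, Theorem 1], including the refinements for $\beta=0$:

| Part | Scaling | Case | Meaning of $\log\Lambda\ll N$ |
|---|---|---|---|
| (i) | $\lambda=N/L\ll1$ | (I), $\kappa=1$ | $N\gg\log L$ if $\beta\ne0$; automatic if $\beta=0$ |
| (ii) | $\lambda=1$, $N\simeq L$ | (C), $\kappa>0$ | automatic |
| (iii) | $\lambda=1$, $N\ll L$ | (C), $\kappa=0$ | $N\gg\log L$ |
| (iv) | $N/L\ll\lambda\ll1$ | (I), $\kappa=0$ | $N\gg\log L$ if $\beta\neq0$; $\lambda L\le e^{o(N)}$ if $\beta=0$ |

The next two statements are [DS, Theorems 2 and 3]. In both, $h=\hat h$, $\lambda=N/L$ and $v_\varepsilon^\circ=v^\circ$.

**Theorem 2.** Assume (A), $\beta=0$, $L\ll N\ll L\log L$, and $\mathcal D^\circ\lesssim N^{2-\delta_0}$ for some $\delta_0>0$. For some $k>3$ let $h\in W^{k+2,\infty}$, $\hat F,v^\circ\in W^{k+1,\infty}$, $\operatorname{curl}v^\circ\in H^k$ and $\operatorname{div}(av^\circ)\in H^{k-1}$. Then $j/N\to v$ in $L^\infty_{\rm loc}(\mathbb R_+;L^1_{\rm uloc})$, where

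$$\partial_tv=-(\hat F^\perp+2v)\operatorname{curl}v,\qquad v(0)=v^\circ.$$

**Theorem 3.** Let $\alpha=0$, $\beta=1$ and $L\ll N\ll1/\varepsilon$. Let $h\in W^{3,\infty}$, $\nabla h\in H^2$, $\hat F\in H^3\cap W^{3,\infty}$ and $v^\circ\in W^{2,\infty}\cap W^{1,4}$. Suppose that $\operatorname{div}(av^\circ)=0$ and that $\operatorname{curl}v^\circ\in H^1$ is a probability density. Let $u\in L^\infty_{\rm loc}(\mathbb R_+;U+H^2)$ solve (1.1), where $U\in L^\infty$, $\nabla U\in L^4$ and $\nabla^2U,\,1-|U|^2\in L^2$. Suppose

$$\int\big(|\nabla u^\circ-iNv^\circ u^\circ|^2+\varepsilon^{-2}(1-|u^\circ|^2)^2\big)\ll N^2.$$

Then $j/N-v\to0$ in $L^\infty_{\rm loc}(\mathbb R_+;L^1+L^2)$, where

$$\partial_tv=\nabla p+(2v^\perp-\hat F)\operatorname{curl}v,\qquad\operatorname{div}(av)=0,\qquad v(0)=v^\circ.$$

### 1.2. Previous proofs, and what is new

Without pinning and forcing, mean-field limits for very slowly diverging $N$ are due to Kurzke–Spirn [KS] and Jerrard–Spirn [JSp]. Serfaty [S] reached much larger $N$ by a modulated energy method. Duerinckx and Serfaty [DS] extended that method to (1.1), and I know of no other proof of their theorems.

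Their proof of Theorem 1 uses:

- a localized version [SS2] of the Jerrard–Sandier ball construction [J, Sa];
- a second, refined ball growth when $N\lesssim\log L$;
- Jacobian estimates and a quantitative product estimate [JSo, SS1, S];
- a Pohozaev ball construction, $L^p$ estimates inside the balls, and an a priori velocity bound;
- uniform estimates for an auxiliary $\varepsilon$-dependent nonlinear fluid equation.

The theorems above are theirs. What is new is the proof, which simplifies theirs in three ways.

1. **One inequality supplies all the vortex analysis.** Lemma 4 is a weighted lower bound with a remainder. It needs no quantitative energy bound, and it is proved from scratch. Changing the weight gives coercivity. Applying it on planes in space-time controls the vortex velocity.
2. **One Gronwall argument covers every dissipative regime** (Proposition 5), however slowly $N$ diverges.
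3. **Theorem 1 needs no auxiliary equation.** We compare $j/N$ with the explicit field $v+v_\varepsilon^\circ-v^\circ$.

Several ideas are borrowed. From [S] and [DS] we keep the modulated excess, the covariant notation, and the testing of the stress tensor against a field flattened near the vortices. Slicing in space-time comes from [SS1], and the estimate of $|u|$ on circles from [J]. The average over discs is modelled on the Fefferman–de la Llave decomposition of the Coulomb kernel [FL].

### 1.3. What is quoted

Besides textbook linear theory, we use only the well-posedness of the limit equations, which is needed to state the theorems. It is due to Duerinckx [D, Theorems 1–4], partly with Fischer. Consider

$$\partial_tv=\nabla p-(\alpha-\beta\mathbb J)(\Psi+v)\operatorname{curl}v,$$

where $\operatorname{curl}v^\circ$ is a probability density. In each case below $\operatorname{curl}v$ remains one.

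- **(W1)** Let $\alpha>0$, $k>1$, $h,\Psi,v^\circ\in W^{k+1,\infty}$ and $\operatorname{curl}v^\circ,\operatorname{div}(av^\circ)\in H^k$. Impose either $\operatorname{div}(av)=0$, or $p=c\,a^{-1}\operatorname{div}(av)$ with $c>0$. There is a unique local solution with $v-v^\circ\in L^\infty_{\rm loc}H^{k+1}$. It is global in the first case, and also if $\beta=0$.
- **(W2)** The limit equation of Theorem 2 has a unique global solution with $v-v^\circ\in L^\infty_{\rm loc}(H^k\cap W^{k,\infty})$.
- **(W3)** That of Theorem 3 has a unique global solution with $v\in L^\infty_{\rm loc}C^{1,1/2}$ and $v-v^\circ\in L^\infty_{\rm loc}L^2$.

For $\kappa>0$, equation (1.3) reduces to (W1) by rescaling time. For $\kappa=0$, $\operatorname{curl}v$ solves a linear continuity equation and $p$ solves a linear elliptic or parabolic equation. The conclusion of (W1) is then classical, and global.

## 2. The static inequality

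For $u\in H^1_{\rm loc}(\mathbb R^2;\mathbb C)$ and a bounded vector field $A$, set $D=\nabla-iA$ and

$$\rho=|u|,\qquad P=\frac{(1-\rho^2)^2}{\varepsilon^2},\qquad g=\max(\rho,\tfrac12)^{-2},\qquad\tilde\jmath=gj,\qquad\nu=\operatorname{curl}\tilde\jmath.$$

The field $\tilde\jmath$ is the current of $u/\max(\rho,\frac12)$. This map equals $2u$ on $\{\rho<\frac12\}$ and is circle-valued elsewhere. Hence $\nu=4\mu\mathbf 1_{\rho<1/2}$. Considering the two regions separately also gives

$$|j-\tilde\jmath|\le2|1-\rho^2|(|Du|+|A|)\le2\varepsilon(P+|Du|^2+|A|^2).\tag{2.1}$$

**Lemma 4.** There are absolute constants $C,K_0$ with the following property. Let $K_0\le K\le\varepsilon^{-1/10}$ and $|A|\le K$. Let $\phi>0$ satisfy $|\nabla\phi|\le K\phi$ and $\int\phi(1+|Du|^2+P)<\infty$. Then there is a real vector field $X$ such that, with $Z=Du-iguX$,

$$L\int\phi\mu+\frac12\int\phi|Z|^2\le\int\phi|Du|^2+C\int\phi\Big(\frac{\log K}L|Du|^2+\frac PK+\sqrt\varepsilon\Big),\tag{2.2}$$

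$$\int\phi\,(|\nu|+K^2|X|)\le C\int\phi\,(|Z|^2+P),\tag{2.3}$$

$$X=0\quad\text{outside}\quad\Omega:=\Big\{y:\int_{B(y,2K^{-2})}|\nu|\ge\pi\Big\}.\tag{2.4}$$

The idea is that the energy dominates an average of the squared degrees $d^2$ over all circles, and $d^2\ge d$ for integers. We argue by duality in order to retain the remainder $Z$.

*Proof.* **Step 1: Plancherel.** For a vector field $Y$, let $\mathcal TY(x,r)=\frac1{2\pi}\oint_{\partial B(x,r)}Y\cdot\tau$. Since $\mathcal TY(\cdot,r)=\frac1{2\pi}\mathbf 1_{B_r}*\operatorname{curl}Y$, we have

$$|\widehat{\mathcal TY}(\xi,r)|\le r|J_1(r|\xi|)|\,|\hat Y(\xi)|.$$

The Bessel identity $(J_0^2+J_1^2)'(t)=-2J_1(t)^2/t$ gives $\int_0^\infty J_1^2\,dt/t=\frac12$. So $\mathcal T:L^2(dx)\to L^2(dx\,dr/r^3)$ has squared norm at most $\frac12$. The same holds for its adjoint

$$\mathcal T^*\sigma(y)=\int_0^\infty\int_{S^1}\sigma(y-r\theta,r)\,\theta^\perp\,\frac{d\theta}{2\pi}\,\frac{dr}{r^2}.$$

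**Step 2: the test field.** From now on $r$ ranges over $(K\varepsilon,K^{-2})$. Define

$$d=\mathcal T\tilde\jmath=\frac1{2\pi}\int_{B(x,r)}\nu,\qquad\sigma=\mathbf 1_{\{d\ge1/2,\ K\varepsilon<r<K^{-2}\}},\qquad X=\frac2\phi\,\mathcal T^*(\phi\sigma).$$

Property (2.4) is immediate. Define also the core energy

$$c=(|\nabla u|^2+\varepsilon^{-2})\mathbf 1_{\rho<3/4},\qquad n=\int\phi c<\infty,$$

and put $\mathcal G=\int\phi(|Z|^2+P)$. Let $\|\cdot\|_p$ denote the norm of $L^p(\phi\,dx)$.

We have $|\nu|\le4c$, $\sigma\le2|d|$, and $\phi(x)=(1+O(Kr))\phi(y)$ for $|x-y|\le r$. Hence the averages $\bar\sigma_r(y)=\int_{S^1}\sigma(y-r\theta,r)\frac{d\theta}{2\pi}\in[0,1]$ satisfy $\|\bar\sigma_r\|_p^p\lesssim nr^2$. Put

$$M=\int\bar\sigma_r\frac{dr}{r^2},\qquad M'=\int\bar\sigma_r\frac{dr}r.$$

Then $|X|\lesssim M$, and Minkowski's inequality gives

$$\|M\|_1\lesssim\frac n{K^2},\qquad\|M\|_{3/2}\|M'\|_3\lesssim\frac n{K^2},\qquad\|M\|_4^2\lesssim\frac{\sqrt n}{K\varepsilon}.\tag{2.5}$$

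In particular,

$$\int\phi|1-\rho^2||X|^2\le\varepsilon\sqrt{\mathcal G}\,\|X\|_4^2\lesssim\sqrt{n\mathcal G}/K.\tag{2.6}$$

On $\{\rho<\frac34\}$ we have $|\nabla u|\le|Z|+2|X|+K$. Therefore $c\lesssim|Z|^2+P+|1-\rho^2||X|^2$. By (2.6), $n\lesssim\mathcal G+\sqrt{n\mathcal G}$, so

$$n\lesssim\mathcal G.$$

Together with (2.5), this proves (2.3).

**Step 3: completing the square.** We have $g\langle Du,iu\rangle=\tilde\jmath-g\rho^2A$, $g\rho^2\le1$ and $g^2\rho^2\le1+4|1-\rho^2|$. Hence

$$|Du|^2-|Z|^2\ge2\tilde\jmath\cdot X-|X|^2-2K|X|-4|1-\rho^2||X|^2.$$

By (2.5) and (2.6), the last two terms have weighted integral $O(\mathcal G/K)$.

Next, $\sqrt\phi X=2\mathcal T^*(\sqrt\phi\,\sigma)+O(K\sqrt\phi M')$. Use $|Y|^2\le|Y'|^2+2|Y||Y-Y'|$, Step 1 and (2.5) to get

$$\int\phi|X|^2\le2\iint\phi\sigma\frac{dx\,dr}{r^3}+\frac{C\mathcal G}K.$$

By the definition of $X$, $\int\phi\,\tilde\jmath\cdot X=2\iint\phi\sigma d\,\frac{dx\,dr}{r^3}$. Altogether,

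$$\int\phi(|Du|^2-|Z|^2)\ge2\iint\phi\,(2d-1)_+\frac{dx\,dr}{r^3}-\frac{C\mathcal G}K.\tag{2.7}$$

**Step 4: integrality.** For almost every circle the restriction of $u$ is in $H^1$. We claim that then

$$(2d-1)_+\ge d-C\varepsilon\oint_{\partial B(x,r)}c.\tag{2.8}$$

If $\rho\ge\frac12$ on the circle, $d$ is a winding number, and $(2d-1)_+\ge d$ for integers.

Otherwise $\varepsilon\oint c\ge\frac12$. Indeed, either $\rho<\frac34$ on the whole circle, whose length exceeds $\varepsilon$, or $\rho$ passes from $\frac12$ to $\frac34$ along an arc on which $\varepsilon c\ge2|\nabla\rho|$. Since $(2d-1)_+\ge d-\frac12$ for every real $d$, (2.8) follows.

The last term of (2.8) contributes at most $C\varepsilon n\int dr/r^2\lesssim n/K$ to (2.7). Moreover

$$2\int\phi\,d(\cdot,r)\,dx=\frac1\pi\int\nu\,(\phi*\mathbf 1_{B_r})=r^2\int\phi\nu+O(Kr^3n).$$

Integrating in $r$ and taking $K_0$ large, we obtain

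$$(L-3\log K)\int\phi\nu+\frac12\int\phi|Z|^2\le\int\phi|Du|^2+\frac CK\int\phi P.$$

Multiply by $L/(L-3\log K)\in[1,1+C\frac{\log K}L]$. Finally replace $\nu$ by $\mu$, using $|\int\phi(\mu-\nu)|\le K\int\phi|j-\tilde\jmath|$, (2.1), and $LK^3\varepsilon\lesssim\sqrt\varepsilon$. This gives (2.2). ∎

## 3. The energy identity

Let $u$ solve (1.1). Locally $u\in L^2_tH^2_x\cap H^1_tL^2_x$, with bounds uniform under translation for fixed $\varepsilon$. For $\alpha>0$ this is the linear parabolic energy estimate applied to cutoffs of $u$. In Theorem 3 it follows from the hypotheses. This regularity justifies the computations below by mollification.

Let $v,\Gamma$ be vector fields and $p$ a function, with the regularity required in Proposition 5 below. Set

$$A=Nv,\quad A_0=Np,\quad D=\nabla-iA,\quad D_t=\partial_t-iA_0,\quad m=\operatorname{curl}v,$$

$$e=\tfrac12|Du|^2+\tfrac a4P,\qquad w=\langle Du,iu\rangle,\qquad S_{kl}=a\big(\langle D_ku,D_lu\rangle-\delta_{kl}e\big),$$

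$$b=\Gamma^\perp,\qquad W=D_tu+b\cdot Du.$$

The field $b$ will be the predicted vortex velocity, so $W$ is a material derivative. Define the residuals

$$\mathsf r_1=\partial_tv-\nabla p-\Gamma m,\qquad\mathsf r_2=\lambda^{-1/2}\big(a^{-1}\operatorname{div}(av)-\lambda\alpha p\big).$$

Let $\mathcal Nu=a^{-1}D\cdot(aDu)+a\varepsilon^{-2}(1-\rho^2)u$. Substituting $\nabla=D+iA$ and $\partial_t=D_t+iA_0$ in (1.1) gives

$$\mathcal Nu=\lambda\alpha D_tu+i\lambda L(\beta D_tu-H\cdot Du)-(q+iN\sqrt\lambda\,\mathsf r_2)u,\tag{3.1}$$

where

$$H=\lambda^{-1}(F^\perp+2A/L),\qquad q=f-|A|^2-LF^\perp\cdot A+\lambda L\beta A_0.$$

The commutators are $[D_1,D_2]=-iNm$ and $[D_t,D]=-iN(\partial_tv-\nabla p)$. The product rule therefore gives

$$\operatorname{div}S=a\langle Du,\mathcal Nu\rangle-aNm\,w^\perp-a(e+\tfrac a4P)\nabla h,\tag{3.2}$$

$$a\partial_te=\operatorname{div}(a\langle Du,D_tu\rangle)-a\langle\mathcal Nu,D_tu\rangle-aN(\partial_tv-\nabla p)\cdot w.\tag{3.3}$$

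Since $b\cdot w^\perp=\Gamma\cdot w$, these combine to

$$a\partial_te=\operatorname{div}(a\langle Du,D_tu\rangle)+b\cdot\operatorname{div}S-a\langle\mathcal Nu,W\rangle-aN\mathsf r_1\cdot w+a(e+\tfrac a4P)\,b\cdot\nabla h.\tag{3.4}$$

Finally, $V=2\langle i\partial_tu,\nabla u\rangle$ satisfies $\partial_t\mu=\operatorname{curl}V$. The covariant versions of $V$ and $\mu$ differ from them only by derivatives of $\rho^2$:

$$\tilde V:=2\langle iD_tu,Du\rangle=V-A\partial_t\rho^2+A_0\nabla\rho^2,\qquad\tilde\mu:=2\langle iD_1u,D_2u\rangle=\mu+A^\perp\cdot\nabla\rho^2.\tag{3.5}$$

## 4. Stability around approximate solutions

**Proposition 5.** Let $\alpha>0$, and let $u\in L^\infty([0,T];H^1_{\rm uloc})$ solve (1.1) with

$$N\lesssim\lambda L,\qquad\lambda\le\log L,\qquad\|h\|_{W^{3,\infty}}\lesssim1,\qquad\|(\nabla h,F)\|_{W^{1,\infty}}\lesssim\lambda.$$

Let $(v,p)$, which may depend on $\varepsilon$, satisfy $v(0)=v_\varepsilon^\circ$. Take

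$$\Gamma=(\alpha-\beta\mathbb J)(\lambda^{-1}\nabla^\perp h-H).\tag{4.1}$$

Write $\mathsf r=(\mathsf r_1,\mathsf r_2)$, and assume that on $[0,T]\times\mathbb R^2$

$$\|v\|_{L^\infty_tW^{1,\infty}_x}+\|v\|_{C^{1/2}_{t,x}}+\|m\|_{L^\infty_tL^1_x}\lesssim1,\qquad\|(p,\mathsf r)\|_{L^\infty}+\sup_z\|\nabla_{t,x}p\|_{L^2([0,T]\times B(z,1))}\le N.\tag{4.2}$$

Put

$$\eta=\frac{\mathcal D^\circ}{N^2}+\frac{\log\Lambda}N+\|\mathsf r\|_{L^2_{t,x}}^2.$$

If $e^{c\lambda}\eta\to0$ for every $c>0$, then

$$\sup_{t\le T}\|j/N-v\|_{L^1_{\rm uloc}}^2\le Ce^{C\lambda}\eta.$$

*Proof.* For $z\in\mathbb R^2$ use the weight

$$\chi(x)=\int\chi_0\big(L^{-2}(x-z)-y\big)e^{-|y|}\,dy.$$

It satisfies $\chi\simeq e^{-|x-z|/L^2}$, $|\nabla\chi|+|\nabla^2\chi|\lesssim L^{-2}\chi$ and $\int\chi\simeq L^4$. All estimates will be uniform in $z$. Set

$$\mathcal D[\psi]=\int\psi\chi\,(e-\tfrac L2\mu),\qquad\mathcal D=\mathcal D[a],\qquad\mathcal E=\int\chi e,\qquad\mathcal W=\int\chi|W|^2,$$

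$$K=\Lambda^2,\qquad\delta=\frac{\log\Lambda}L,\qquad\mathcal F=\mathcal D_++(1+\lambda)\eta N^2.$$

Since $\chi$ is a superposition of the cutoffs defining $\mathcal D^\circ$, we have $\mathcal D(0)\le2\pi\eta N^2$. Note also that

$$N\lesssim\Lambda\le L^2,\qquad1\le\delta L\le\eta N,\qquad\delta\ll\min(1,\lambda),\qquad\int\chi|D_tu|^2\lesssim\mathcal W+\mathcal E.$$

In Steps 1–4 we assume that

$$\mathcal D\le N^2\quad\text{on }[0,t],\text{ for every }z.\tag{4.3}$$

### Step 1: coercivity

Let $\psi\simeq1$ with $|\nabla\psi|\lesssim1$, and apply Lemma 4 with $\phi=\psi\chi$. As $K\to\infty$, the term $P/K$ is absorbed by the potential energy. Thus

$$\mathcal D[\psi]\ge\frac1C\int\chi(|Z|^2+P)-C(\delta\mathcal E+1).$$

From now on $X,Z$ are the fields obtained for $\psi=a$, and $\mathcal G=\int\chi(|Z|^2+P)$. If $\|\theta\|_{W^{1,\infty}}\lesssim1$, we may also take $\psi=C_1a\pm\theta$ with a large constant $C_1$. Since $\mathcal D[\cdot]$ is linear, we get

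$$\mathcal G+|\mathcal D[\theta]|\lesssim\mathcal D_++\delta\mathcal E+1.\tag{4.4}$$

We have $w=\langle Z,iu\rangle+g\rho^2X$, $j-A=w+(\rho^2-1)A$ and $\rho\le1+\varepsilon\sqrt P$. So

$$|w|+|j-A|\lesssim|Z|+\sqrt P+|X|+\varepsilon(|Z|^2+P).$$

By (2.3), every bounded function $\theta$ therefore satisfies

$$\int\chi|\theta|\,(|w|+|j-A|)\lesssim\Big(\int\chi\theta^2\Big)^{1/2}\mathcal G^{1/2}+K^{-2}\|\theta\|_\infty\mathcal G.\tag{4.5}$$

Taking $\theta=L^{-2}$ gives

$$\int\chi\mu=N\int\chi m-\int\nabla^\perp\chi\cdot(j-A)\lesssim N+\mathcal G^{1/2}+L^{-2}\mathcal G.$$

By (4.3) and (4.4), it follows that

$$\mathcal E=\mathcal D[1]+\frac L2\int\chi\mu\lesssim N^2+NL+\delta\mathcal E+L\sqrt{\delta\mathcal E}.$$

Absorbing, we find $\mathcal E\lesssim N^2+NL+\delta L^2\lesssim(1+\lambda)NL$. Hence, for $\|\theta\|_{W^{1,\infty}}\lesssim1$,

$$\delta\mathcal E+1\lesssim(1+\lambda)\eta N^2,\qquad\mathcal G+|\mathcal D[\theta]|\lesssim\mathcal F\lesssim N^2.\tag{4.6}$$

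### Step 2: the derivative of $\mathcal D$

We write $\equiv$ for equality up to terms $\int\chi\,(c_0\partial_t+c\cdot\nabla)\rho^2$ whose coefficients are polynomials in $a,\nabla h,\Gamma,A,A_0,q,\nabla\chi/\chi$ and the parameters. By (4.2) and $\partial_tv=\nabla p+\Gamma m+\mathsf r_1$, these coefficients are $O(L^C)$, and their first derivatives are $O(L^C)$ in $L^2(\chi\,dx\,dt)$. Also $\|1-\rho^2\|_{L^2(\chi dx)}\le\varepsilon L^C$. After integration by parts, the time integral of any such term is therefore $O(\varepsilon L^C)$.

By (4.1), $\alpha\Gamma+\beta b=\lambda^{-1}\nabla^\perp h-H$. Since $b\cdot\Gamma=0$,

$$2\langle i(\beta D_tu-H\cdot Du),W\rangle=(\beta b+H)\cdot(\tilde V-\Gamma\tilde\mu)=(\lambda^{-1}\nabla^\perp h-\alpha\Gamma)\cdot(\tilde V-\Gamma\tilde\mu).$$

So (3.1) yields

$$\langle\mathcal Nu,W\rangle=\lambda\alpha\langle D_tu,W\rangle+\frac L2(\nabla^\perp h-\lambda\alpha\Gamma)\cdot(\tilde V-\Gamma\tilde\mu)-\frac q2(\partial_t+b\cdot\nabla)\rho^2-N\sqrt\lambda\,\mathsf r_2\langle iu,W\rangle.$$

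Since $|b\cdot Du|^2+|\Gamma\cdot Du|^2=|b|^2|Du|^2$, we also have

$$2\langle D_tu,W\rangle=|W|^2+|D_tu|^2+|\Gamma\cdot Du|^2-|b|^2|Du|^2.$$

Insert these two formulas in (3.4), integrate against $\chi$, and add

$$-\frac L2\frac d{dt}\int a\chi\mu=\frac L2\int a\,(\chi\nabla^\perp h+\nabla^\perp\chi)\cdot V.$$

By (3.5), the terms $\nabla^\perp h\cdot V$ cancel. Use $\nabla^\perp h\cdot\Gamma=-b\cdot\nabla h$, and write

$$Q_\gamma=L\,\gamma\cdot V-|D_tu|^2-|\gamma\cdot Du|^2.$$

We obtain

$$\mathcal D'+\frac{\lambda\alpha}2\int a\chi|W|^2\equiv\int\chi\,b\cdot\operatorname{div}S+\frac{\lambda\alpha}2\int a\chi Q_\Gamma+I_1+I_2+I_3,\tag{4.7}$$

where

$$\begin{aligned}
I_1&=\mathcal D\big[a(b\cdot\nabla h+\lambda\alpha|b|^2)\big]+\frac14\int\chi a^2(b\cdot\nabla h-\lambda\alpha|b|^2)P,\\
I_2&=\int a\Big(\frac L2\nabla^\perp\chi\cdot\tilde V-\nabla\chi\cdot\langle Du,D_tu\rangle\Big),\\
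I_3&=N\int a\chi\big(\sqrt\lambda\,\mathsf r_2\langle iu,W\rangle-\mathsf r_1\cdot w\big).
\end{aligned}$$

By (4.6), $|I_1|\lesssim\lambda\mathcal F$. Since $|\nabla\chi|\lesssim L^{-2}\chi$, we have $|I_2|\lesssim L^{-1}(\mathcal E+\mathcal W)$. For $I_3$ use Young's inequality, $\rho^2\le1+\varepsilon\sqrt P$, and (4.5) with $\theta=|\mathsf r_1|$. Together these give

$$I_1+I_2+I_3\le\frac{\lambda\alpha}4\int a\chi|W|^2+C\big((1+\lambda)\mathcal F+N^2\|\mathsf r\|^2_{L^2_x}+\delta\mathcal W\big).\tag{4.8}$$

Two terms of (4.7) remain.

### Step 3: the stress term

Fix a time, and put $Y=\chi b$ and $\ell=N^2/K^2\lesssim\Lambda^{-2}$. With $\Omega$ as in (2.4), we construct a field $\bar Y$ such that

$$|\bar Y-Y|\lesssim\ell\chi,\qquad|\nabla\bar Y|\lesssim\chi\mathbf 1_{\Omega^c}.\tag{4.9}$$

Let $k\in\mathbb Z^2$. By (2.3) and (4.6) with $z=k$, we have $\int_{B(k,4)}|\nu|\lesssim N^2$. So a maximal $4K^{-2}$-separated subset of $\Omega\cap B(k,3)$ has $O(N^2)$ points. The open balls of radius $4K^{-2}$ around these points cover $\Omega\cap B(k,3)$. Let $E_1,E_2\subset\mathbb R$ be the projections of their union on the two axes. Both have measure $O(\ell)$. The map

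$$\Phi_k(x)=\Big(x_i-\int_0^{x_i}\mathbf 1_{E_i}\Big)_{i=1,2}$$

is $1$-Lipschitz, moves points by $O(\ell)\le1$, and is constant on each ball.

Take a smooth partition of unity $\zeta_k=\zeta(\cdot-k)$ with $\zeta$ supported in the unit ball, and set

$$\bar Y=\sum_k(\zeta_kY)\circ\Phi_k.$$

The $k$-th term is supported in $B(k,2)$, so (4.9) holds.

Outside $\Omega$ we have $Du=Z$. Therefore

$$\Big|\int\bar Y\cdot\operatorname{div}S\Big|=\Big|\int\nabla\bar Y:S\Big|\lesssim\mathcal G.$$

To estimate $\int(Y-\bar Y)\cdot\operatorname{div}S$, combine (3.1) and (3.2):

$$\frac{\operatorname{div}S}a=\Big[\lambda\langle Du,(\alpha+i\beta L)D_tu\rangle-(e+\tfrac a4P)\nabla h\Big]-N(\sqrt\lambda\,\mathsf r_2w+mw^\perp)-\frac{\lambda L}2H^\perp\tilde\mu-\frac q2\nabla\rho^2.$$

The contributions are as follows.

- Since $\ell\lambda(1+|\beta|L)\lesssim\lambda/\Lambda\le1/L$, the bracket contributes $O(L^{-1}(\mathcal E+\mathcal W))$.
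- By (4.5), the terms containing $w$ contribute $O(\mathcal F+N^2\|\mathsf r_2\|_{L^2_x}^2)$.
- We may replace $\tilde\mu$ by $\nu$ and drop $q\nabla\rho^2$. By (2.1), (3.5) and an integration by parts in space, this costs at most $\varepsilon L^C(1+\|\nabla p\|_{L^2(\chi dx)})$.
- By (2.3), the term containing $\nu$ contributes at most $C\ell\lambda L\int\chi|\nu|\lesssim\mathcal G$.

Hence

$$\int_0^t\Big|\int\chi\,b\cdot\operatorname{div}S\Big|\lesssim\eta N^2+\int_0^t(\mathcal F+\delta\mathcal W).\tag{4.10}$$

### Step 4: the velocity term

We claim that

$$\int_0^t\!\!\int a\chi Q_\Gamma\le C+C\,\frac{\log L}L\Big(\sup_{[0,t]}\mathcal E+\int_0^t\mathcal W\Big).\tag{4.11}$$

Outside $[0,t]$, extend $u,A,\Gamma$ as constants in time, and extend $A_0$ by zero. There $V=0$ and $D_tu=0$. Write $\xi=(\tau,x)\in\mathbb R^3$ and $\bar e=e+|D_tu|^2$. Let $\omega$ be the probability density on $\mathbb R^3$ proportional to $\exp(-L^{22}|\xi|)$.

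Fix $\xi_0$ and the constant vector $\gamma=\Gamma(\xi_0)$. Suppose $\gamma\neq0$, and consider the slices

$$(y_1,y_2)\mapsto u(y_1,\ y_2\gamma+y_3\gamma^\perp).$$

Their vorticity is $\gamma\cdot V$. For the gauge $(A_0,\gamma\cdot A)$, which is $O(L^3)$, their covariant gradient is $(D_tu,\gamma\cdot Du)$. For almost every $y_3$, apply (2.2) with $K=L^{23}$ and with the restriction of $\omega(\cdot-\xi_0)$ as weight. Drop $|Z|^2$ and integrate in $y_3$. The constant Jacobian cancels, leaving

$$\int\omega(\xi-\xi_0)\,Q_{\Gamma(\xi_0)}(\xi)\,d\xi\le C\int\omega(\xi-\xi_0)\Big(\frac{\log L}L\bar e(\xi)+\sqrt\varepsilon\Big)d\xi.\tag{4.12}$$

For $\gamma=0$ this is trivial.

Multiply (4.12) by $\psi(\xi_0)$, where

$$\psi(\tau,x)=a(x)\chi(x)\,e^{-L\operatorname{dist}(\tau,[0,t])},$$

and integrate over $\xi_0$. Since $|\nabla\psi|\lesssim L\psi$, we have $\omega*\psi\lesssim\psi$. Since also $\Gamma$ is bounded in $C^{1/2}$,

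$$\int\omega(\xi-\xi_0)\psi(\xi_0)Q_{\Gamma(\xi_0)}(\xi)\,d\xi_0=\psi(\xi)\Big(Q_{\Gamma(\xi)}(\xi)+O(L^{-11})(L|V|+\bar e)\Big).$$

Now $|V|\le|\partial_tu|^2+|\nabla u|^2\lesssim\bar e+L^6$ and $\int\psi\lesssim L^4$. Consequently

$$\int_{\mathbb R^3}\psi Q_\Gamma\le C+C\frac{\log L}L\int_{\mathbb R^3}\psi\bar e.$$

Times outside $[0,t]$ contribute $O(L^{-1}\sup_{[0,t]}\mathcal E)$ to each integral. This proves (4.11).

### Step 5: Gronwall

We have $\lambda\log L\lesssim(1+\lambda)\log\Lambda$. For $\lambda\ge1$ this holds because $\Lambda\ge L$. For $\lambda<1$ it follows from $\log L\le\log\Lambda+\log(1/\lambda)$.

Integrate (4.7), and insert (4.6), (4.8), (4.10) and (4.11):

$$\mathcal D(t)+\frac{\lambda\alpha}4\int_0^t\!\!\int a\chi|W|^2\le C(1+\lambda)^2\eta N^2+C(1+\lambda)\int_0^t(\mathcal D_++\delta\mathcal W).$$

Since $(1+\lambda)\delta\ll\lambda$, the term $\mathcal W$ is absorbed. So, as long as (4.3) holds, Gronwall's lemma gives

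$$\mathcal D\le Ce^{C\lambda}\eta N^2\le N^2/2\quad\text{for every }z.\tag{4.13}$$

It remains to propagate (4.3). Compute $\mathcal D'$ from (3.3), (3.1) and $\partial_t\mu=\operatorname{curl}V$. The only term quadratic in $D_tu$ is $-\lambda\alpha\int a\chi|D_tu|^2$. Young's inequality and $u\in L^\infty H^1_{\rm uloc}$ then give $\mathcal D'\le C_\varepsilon$ on $[0,T]$, uniformly in $z$. Thus (4.13) at one time implies (4.3) for a further time $N^2/(2C_\varepsilon)$. Starting from $t=0$, we obtain (4.13) on all of $[0,T]$.

By (4.6), $\mathcal G\le Ce^{C\lambda}\eta N^2$. Apply (4.5) with $\theta=\mathbf 1_{B(z,1)}$ to conclude. ∎

## 5. Proof of Theorem 1

Fix $T<T_*$. In this section $(v,p)$ solves (1.3), which we write as $\partial_tv=\nabla p+\Gamma m$. We apply Proposition 5 to

$$v_\varepsilon=v+y,\qquad y=v_\varepsilon^\circ-v^\circ,$$

with a pressure $p_\varepsilon$ chosen below. Let $\Gamma_\varepsilon$ be the corresponding field (4.1). Since $\lambda\le1$ and (1.2) holds, it suffices to check (4.2) and that $\mathsf r\to0$ in $L^2_{t,x}$.

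By (W1), $v-v^\circ\in L^\infty H^{s+2}$. Hence $v\in L^\infty W^{1,\infty}$ and $m,\Gamma m\in L^\infty H^{s+1}$. For the pressure:

- in case (I), $\nabla p=-\nabla\Delta^{-1}\operatorname{div}(\Gamma m)\in L^\infty H^{s+1}$;
- in case (C), $p\in L^\infty H^{s+1}$.

In both cases $\partial_tv\in L^\infty L^2$. The inequality $\|\varphi\|_\infty^2\lesssim\|\varphi\|_2\|\nabla\varphi\|_\infty$, applied to $v(t)-v(t')$, gives $v\in C^{1/2}_{t,x}$.

By interpolation, $y\to0$ in $W^{1,\infty}$. Since $\|\operatorname{curl}y\|_1\le2$, also $\operatorname{curl}y\to0$ in $L^2$. Thus $v_\varepsilon$ satisfies the first bound in (4.2), and $\Gamma_\varepsilon\to\Gamma$ uniformly. In

$$\mathsf r_1=\nabla(p-p_\varepsilon)+(\Gamma-\Gamma_\varepsilon)m-\Gamma_\varepsilon\operatorname{curl}y,$$

the last two terms therefore tend to $0$ in $L^2\cap L^\infty$.

**Case (C).** Take $p_\varepsilon=p$. Then $\mathsf r_2=0$ and $\mathsf r_1\to0$. The pressure is bounded and solves

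$$\alpha a\,\partial_tp=\operatorname{div}(a\nabla p)+\operatorname{div}(a\Gamma m),$$

with source in $L^\infty L^2$ and initial value in $H^1$. Hence $\partial_tp\in L^2_{t,x}$, and (4.2) holds.

**Case (I).** Since $\operatorname{div}(av_\varepsilon^\circ)=0$ and $\operatorname{div}(v-v^\circ)=0$,

$$\mathsf r_2=\sqrt\lambda\,\big(\nabla\hat h\cdot(v-v^\circ)-\alpha p_\varepsilon\big).$$

Gradients of test functions are dense among curl-free $L^2$ fields. So we can choose $p_\varepsilon\in C_c^\infty(\mathbb R^3)$ with $\nabla p_\varepsilon\to\nabla p$ in $L^2([0,T]\times\mathbb R^2)$. As $N\to\infty$ and $\lambda\to0$, we can let this convergence be so slow that

$$\|p_\varepsilon\|_{C^1}\ll N,\qquad\sqrt\lambda\,\|p_\varepsilon\|_{L^2}\to0.$$

Then $\mathsf r\to0$ in $L^2$, and (4.2) holds because $\nabla p$ is bounded.

In both cases Proposition 5 gives $j/N-v_\varepsilon\to0$ in $L^\infty([0,T];L^1_{\rm uloc})$. Since $y\to0$ uniformly, Theorem 1 follows. ∎

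## 6. The companion theorems

### Proof of Theorem 2

Here $1\ll\lambda\ll\log L$. Fix $T$, and let $v$ be the limit solution, with $m=\operatorname{curl}v$. As in [DS], let $(v_\varepsilon,p_\varepsilon)$ solve $\mathsf r_1=\mathsf r_2=0$ with datum $v^\circ$:

$$\partial_tv_\varepsilon=\nabla p_\varepsilon+\Gamma_\varepsilon\operatorname{curl}v_\varepsilon,\qquad p_\varepsilon=(\lambda a)^{-1}\operatorname{div}(av_\varepsilon),\qquad\Gamma_\varepsilon=\lambda^{-1}\nabla^\perp h-\hat F^\perp-2v_\varepsilon.$$

By (W1) it is global, with $v_\varepsilon-v^\circ\in L^\infty H^k$. We have $\eta\lesssim N^{-\delta_0}+N^{-1}\log N$ and $e^{c\lambda}=L^{o(1)}$, so $e^{c\lambda}\eta\to0$. It remains to check (4.2) and that $v_\varepsilon\to v$.

Put $y=v_\varepsilon-v$, $\omega=\operatorname{curl}y$ and $\Theta=\|y\|_{W^{1,\infty}}+\|\omega\|_{W^{1,\infty}}$. Then $\Theta(0)=0$. Also $\Theta$ is continuous, because $y\in L^\infty H^k$ with $k>3$ and $\partial_ty\in L^\infty L^2$. Let $B=\lambda^{-1}\nabla^\perp h-2y$. Using $\nabla\operatorname{div}y=\Delta y-\nabla^\perp\omega$, we find

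$$\begin{aligned}
(\partial_t-\lambda^{-1}\Delta)y&=\lambda^{-1}\big(\nabla(\nabla h\cdot y)-\nabla^\perp\omega\big)+\big[\Gamma_\varepsilon\omega+Bm+\lambda^{-1}\nabla(a^{-1}\operatorname{div}(av))\big],\\
(\partial_t+\Gamma_\varepsilon^\perp\cdot\nabla)\omega&=\big[\omega\operatorname{curl}\Gamma_\varepsilon+m\operatorname{curl}B+B\cdot\nabla^\perp m\big].
\end{aligned}$$

Inside the square brackets, derivatives of $y$ occur only through $\omega$. By (W2), $v\in L^\infty W^{3,\infty}$. So while $\Theta\le1$, both brackets are $O(\Theta+\lambda^{-1})$ in $W^{1,\infty}$. Duhamel's formula and the method of characteristics give

$$\Theta(t)\lesssim\lambda^{-1}+\int_0^t(t-\tau)^{-1/2}\Theta(\tau)\,d\tau.$$

By Gronwall's lemma and continuity, $\Theta\lesssim\lambda^{-1}$ on $[0,T]$.

Finally,

$$\lambda\partial_tp_\varepsilon-\Delta p_\varepsilon-\nabla h\cdot\nabla p_\varepsilon=a^{-1}\operatorname{div}(a\Gamma_\varepsilon\operatorname{curl}v_\varepsilon).$$

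The right side is uniformly bounded, and $p_\varepsilon(0)$ is bounded in $W^{1,\infty}$. Linear parabolic estimates in the time variable $t/\lambda$ bound $p_\varepsilon$ in $L^\infty W^{1,\infty}$, and $\partial_tp_\varepsilon$ in $L^2([0,T]\times B(z,1))$, uniformly in $\varepsilon$ and $z$. Then $\partial_tv_\varepsilon$ is bounded too, and (4.2) follows. ∎

### Proof of Theorem 3

As in [S] and [DS], no vortex analysis is needed. Fix $T$ and let $(v,p)$ be the limit solution, with $\Gamma=2v^\perp-\hat F$.

By (W3) and the div–curl estimate, $v$ is bounded in $L^4\cap C^{1,1/2}$ and $\nabla v$ in $L^2$. Energy and Schauder estimates for $\operatorname{div}(a\nabla p)=-\operatorname{div}(a\Gamma m)$ bound $\nabla p$ in $L^2\cap L^\infty$. Hence $\partial_tv\in L^\infty L^2$. By (1.1), also $\partial_tu\in L^\infty L^2$ for fixed $\varepsilon$.

Apply Section 3 with an arbitrary $\tilde p\in C_c^\infty(\mathbb R^3)$ in place of $p$. Then $\mathsf r_1=\nabla(p-\tilde p)$, $\mathsf r_2=0$ and $b=-H$. So (3.1) reads $\mathcal Nu=iNW-qu$, and

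$$\langle\mathcal Nu,W\rangle=-\frac q2(\partial_t+b\cdot\nabla)\rho^2.$$

Let $\chi=e^{-|x|/R}$ with $R\geq1$, and $\mathcal E=\int a\chi e$. We have $|S|\lesssim e$ and $|w|\le|Du|+C\varepsilon e$. Once $\varepsilon N\|\mathsf r_1\|_\infty\le1$, identity (3.4) gives

$$\mathcal E'\le C\mathcal E+R^{-2}\|D_tu\|_2^2+N^2\|\mathsf r_1\|_2^2+\frac12\int a\chi q\,(\partial_t+b\cdot\nabla)\rho^2,$$

with $C$ independent of $\tilde p$ and $R$.

Moreover $\|q\|_{H^1}+\|\partial_tq\|_{L^2}\le C_{\tilde p}N^2$. After integration by parts, the time integral of the last term is thus at most $C_{\tilde p}\,\varepsilon N^2\sup_{[0,t]}\mathcal E^{1/2}$. Apply Gronwall's lemma and let $R\to\infty$:

$$\sup_{[0,T]}N^{-2}\int e\le o(1)+C\|\nabla(p-\tilde p)\|_{L^2_{t,x}}^2+C_{\tilde p}(\varepsilon N)^2.$$

The left side does not depend on $\tilde p$. Let $\varepsilon\to0$, and then let $\nabla\tilde p\to\nabla p$ in $L^2$. This gives $\sup_{[0,T]}\int e\ll N^2$. Since $|j-Nv|\lesssim\sqrt e+\varepsilon e$ and $\varepsilon N\to0$, the theorem follows. ∎
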